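# Short proofs of the duality and dimension theorems for Chabauty spaces of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a locally compact abelian group and $\mathcal S(G)$ its space of closed subgroups. We prove in half a page, with no structure theory and no geometry of numbers, that $H\mapsto H^\perp$ is a homeomorphism $\mathcal S(G)\to\mathcal S(\widehat G)$. Independently, we prove Cornulier's formula $\dim\mathcal S(G)=\dim G\cdot\dim\widehat G$ by counting the orbits of a matrix group, with no stratification theory.

## 1. Introduction

Throughout, $G$ is a locally compact Hausdorff abelian (LCA) group, with no countability assumption. Let $\mathbb T$ be the unit circle and $\widehat G$ the group of continuous characters $G\to\mathbb T$. The annihilator of a subgroup $H$ is $H^\perp=\{\chi\in\widehat G:\chi|_H=1\}$.

The *Chabauty topology* on the set $\mathcal S(G)$ of closed subgroups is generated by the sets
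$$\{H: H\cap Q=\emptyset\}\quad(Q\subset G\text{ compact}),\qquad \{H:H\cap U\ne\emptyset\}\quad(U\subset G\text{ open}).$$
It is compact and Hausdorff. We write $\dim$ for covering dimension. An *$n$-cube* is a space homeomorphic to $[0,1]^n$.

We prove both leading theorems of Cornulier's paper [C, Theorems 1.1 and 1.2] in full generality. The first underlies all the other results of that paper.

**Theorem 1.** *The map $H\mapsto H^\perp$ is a homeomorphism $\mathcal S(G)\to\mathcal S(\widehat G)$.*

**Theorem 2.** *We have $\dim\mathcal S(G)=\dim G\cdot\dim\widehat G$, where $0\cdot\infty=\infty\cdot0=0$. Moreover, $\mathcal S(G)$ contains an $n$-cube for every integer $n$ with $0\le n\le\dim\mathcal S(G)$.*

### Previous proofs

Theorem 1 is due to Protasov [P1], who reduced it to $G=\mathbb R^d$ by structure theory. Cornulier [C, §3] supplied a detailed proof for $\mathbb R^d$, by normalizing convergent sequences of subgroups and applying Mahler's transference theorem. These are the two sources given in the survey [P2].

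The hard half of Theorem 1 can also be deduced from Fell's theorem on continuity of induction from varying subgroups [F], since $H^\perp$ is the spectrum of $\operatorname{Ind}_H^G1$. That route places the difficulty in Fell's theorem. I recall that Theorem 1 also appears in the operator algebra literature, in Williams [W], but I have not rechecked that source. Li and Zhang [LZ, Appendix A] prove a special case in a torus, using weak convergence of Haar measures.

Theorem 2 is due to Cornulier [C, §8]. His upper bound uses:

- Kloeckner's Goresky–MacPherson stratification of $\mathcal S(\mathbb R^d)$ [K];
- Hurewicz's theorem on dimensions of fibres, with an estimate of "dimension at infinity";
- two inductions and two inverse limits, linked by Theorem 1;
- a separate treatment of the zero-dimensional case.

### What is new

The theorems are known. To my knowledge, the following two arguments for them are new.

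1. Theorem 1 follows from one observation: *a complex measure with nonzero image on $G/H$ has nonzero image on $G/L$ for all $L$ near $H$.* The observation needs only inner regularity. The proof treats all groups at once, and uses no lattices, induced representations or Haar measures on subgroups.

2. For a compactly generated abelian Lie group $G$, a matrix group of dimension $\dim G\cdot\dim\widehat G$ acts on $\mathcal S(G)$ with *countably many orbits*. The countable sum theorem then gives the upper bound in Theorem 2, and a single limit gives the general case. This replaces the whole list above. In particular, Theorem 1 is not needed.

The orbit partition for $\mathbb R^d$ appears in [K] and [C]; the proof of [C, Theorem 8.2] remarks that it is not clear that it yields the upper bound. I take from [C] the lower bound by the orbit of a lattice, and the idea of approximating by subquotients.

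## 2. Proof of Theorem 1

A *measure* means a finite regular complex Borel measure, and $\widehat\mu(\chi)=\int\overline\chi\,d\mu$. We use three textbook facts [R, §§1.7, 2.1, 2.6].

- **(F1)** Pontryagin duality holds. For a closed subgroup $H$, the dual of $G/H$ is $H^\perp$, and $H^{\perp\perp}=H$.
- **(F2)** A measure on an LCA group with zero Fourier transform is zero.
- **(F3)** If $U\subset\widehat G$ is open and $\chi\in U$, there is a measure $\mu$ on $G$ with $\widehat\mu(\chi)\neq0$ and $\widehat\mu=0$ outside $U$.

Fact (F3) is immediate from Plancherel's theorem. Take $d\mu=\chi|u|^2dx$, where $\widehat u=1_W$ and $W$ is a compact neighbourhood of $1$ with $\chi WW^{-1}\subset U$.

For $L\in\mathcal S(G)$, let $\mu_L$ be the image of $\mu$ on $G/L$. Its Fourier transform is the restriction of $\widehat\mu$ to $L^\perp$. So (F2) gives
$$\mu_L\ne0\iff\widehat\mu\text{ is nonzero at some point of }L^\perp.\tag{$*$}$$

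By (F1), the inverse of $H\mapsto H^\perp$ is the annihilator map of $\widehat G$. It therefore suffices to prove continuity, which we check on the two kinds of generating sets. Fix $H\in\mathcal S(G)$.

**Suppose that $H^\perp$ misses a compact set $Q\subset\widehat G$.** For each $\chi\in Q$, choose $h\in H$ with $\chi(h)\ne1$. Choose open sets $W_\chi\ni\chi$ and $O_\chi\ni h$ such that $\psi(x)\ne1$ for all $\psi\in W_\chi$ and $x\in O_\chi$. Finitely many $W_\chi$ cover $Q$. The subgroups $L$ that meet each of the corresponding $O_\chi$ form a neighbourhood of $H$, and for all of them $L^\perp$ misses $Q$.

**Suppose that $H^\perp$ meets an open set $U\subset\widehat G$.** Take $\chi\in H^\perp\cap U$, and take $\mu$ as in (F3). By $(*)$ we have $\mu_H\ne0$, so there is a Borel set $E\subset G$ with $E+H=E$ and $\mu(E)\ne0$. By regularity, there are compact sets $C\subset E$ and $D\subset G\setminus E$ with
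$$|\mu|\bigl(G\setminus(C\cup D)\bigr)<|\mu(E)|.$$
Since $C+H\subset E$, the subgroup $H$ misses the compact set $D-C=\{d-c:d\in D,\ c\in C\}$. So the subgroups $L$ that miss $D-C$ form a neighbourhood of $H$.

For such an $L$, the closed set $C+L$ contains $C$ and misses $D$, just as $E$ does. Hence
$$|\mu(C+L)-\mu(E)|\le|\mu|\bigl(G\setminus(C\cup D)\bigr)<|\mu(E)|.$$
Thus $\mu(C+L)\neq0$, and so $\mu_L\ne0$. By $(*)$, $\widehat\mu$ is nonzero at some point of $L^\perp$. That point lies in $U$, so $L^\perp$ meets $U$. ∎

## 3. Proof of Theorem 2

### 3.1. Standard tools

Call a group *elementary* if it is isomorphic to $\mathbb R^k\times\mathbb T^m\times\mathbb Z^\ell\times F$ with $F$ finite abelian. Its dual is elementary, with $m$ and $\ell$ exchanged. Besides ordinary Pontryagin duality, we use the classical structure theorem [HR, (9.6)].

- **(S)** In a compactly generated LCA group, every neighbourhood of $0$ contains a compact subgroup with elementary quotient.

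We also use three standard facts about dimension. For the first two, see [E, Chapter 7]. All our spaces are paracompact, so it does not matter whether $\dim$ is defined by finite or arbitrary open covers.

- **(D1)** An $n$-cube has dimension $n$. Passing to a closed subspace does not increase dimension.
- **(D2)** *Countable sum theorem.* A normal space that is a countable union of closed subspaces of dimension $\le n$ has dimension $\le n$.
- **(D3)** Let $X$ be compact Hausdorff, and let $f_i:X\to X_i$ be continuous maps to Hausdorff spaces, indexed by a directed set. Suppose that they separate points and that $f_j(x)$ determines $f_i(x)$ whenever $j\ge i$. Then $\dim X\le\sup_i\dim X_i$.

Fact (D3) is the usual inverse limit theorem, and we recall its proof. By (D1) we may assume that each $f_i$ is onto. Let $\mathcal U$ be a finite open cover of $X$. For $U\in\mathcal U$, the set $U_i=X_i\setminus f_i(X\setminus U)$ is open and consists of the points whose fibre lies in $U$. The fibres through a point $x$ decrease to $\{x\}$, so by compactness one of them lies in a member of $\mathcal U$. Thus the open sets $\bigcup_{U}f_i^{-1}(U_i)$ increase to $X$, and one of them equals $X$. For that $i$, refine the cover $(U_i)_{U\in\mathcal U}$ of $X_i$ to one of multiplicity at most $\dim X_i+1$, and pull it back to $X$.

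Finally, let $B\subset A$ be closed subgroups of $G$, with quotient map $\pi:A\to A/B$. Then $H\mapsto\pi^{-1}(H)$ is a homeomorphism
$$\mathcal S(A/B)\cong\{H\in\mathcal S(G):B\subset H\subset A\}.\tag{1}$$
Indeed, $\pi^{-1}(H)$ meets a set $Y\subset G$ exactly when $H$ meets $\pi(Y\cap A)$. The latter set is compact if $Y$ is compact, and open if $Y$ is open. So the map is a continuous bijection from a compact space to a Hausdorff space.

### 3.2. Elementary groups

**Proposition 3.** *Let $G=\mathbb R^k\times\mathbb T^m\times\mathbb Z^\ell\times F$ with $F$ finite. Put $a=k+m=\dim G$ and $b=k+\ell=\dim\widehat G$. Then $\mathcal S(G)$ has dimension $ab$ and contains an $ab$-cube.*

*Proof.* Write each circle factor as $\mathbb R/\mathbb Z$, and write $F$ as a product of groups $\mathbb Z/d\mathbb Z$. This presents $G$ as $A/B$, where
$$A=\mathbb R^a\times\mathbb Z^{n-a}\subset\mathbb R^n,\qquad B\subset\mathbb Z^n,\qquad r:=\operatorname{rank}B=n-b.$$
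By (1), we identify $\mathcal S(G)$ with $X=\{H\in\mathcal S(\mathbb R^n):B\subset H\subset A\}$.

Put $V=\mathbb R^a\times\{0\}$. Let $\Gamma\subset\mathrm{GL}_n(\mathbb R)$ be the closed subgroup of matrices that fix $B$ pointwise and preserve every coset of $V$. It is an open subset of the affine space
$$1+\operatorname{Hom}(\mathbb R^n/\operatorname{span}B,\;V),$$
so it is a Lie group of dimension $ab$. It preserves $A$ and $B$, so it acts on $X$.

*There are countably many orbits.* Fix a $\mathbb Z$-basis $e_1,\dots,e_r$ of $B$. Given $H\in X$, extend it by elements of $H$ to a basis $e_1,\dots,e_s$ of the real span of $H$. Extend this by elements of $A$ to a basis $e_1,\dots,e_n$ of $\mathbb R^n$. If $M$ is the matrix with these columns, then
$$\mathbb Z^s\times\{0\}\subset M^{-1}H\subset\mathbb R^s\times\{0\}.$$
The torus $\mathbb R^s/\mathbb Z^s$ has countably many closed subgroups, because its dual $\mathbb Z^s$ has countably many subgroups. The group $A/V$ is also countable. Hence the data
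$$\bigl(M^{-1}H;\ e_1+V,\dots,e_n+V\bigr)$$
take only countably many values.

Suppose that $H'$, with basis $(e_i')$ and matrix $M'$, has the same data as $H$. Then $g=M'M^{-1}$ sends $H$ to $H'$. It fixes $e_1,\dots,e_r$, and $ge_i-e_i=e_i'-e_i\in V$ for all $i$. So $g\in\Gamma$, which proves the claim.

*Each orbit is a countable union of cubes.* For $H\in X$, the map $g\mapsto gH$ is continuous. Indeed, "$gH$ meets $U$" for open $U$ and "$g^{-1}Q$ misses $H$" for compact $Q$ are open conditions on $g$. The stabilizer $\Gamma_H$ is therefore closed, and the orbit is a continuous injective image of the second countable manifold $\Gamma/\Gamma_H$. This manifold is a countable union of cubes of dimension $ab-\dim\Gamma_H$. By compactness, each of these cubes embeds in $X$ as a closed subset.

Thus $X$ is a countable union of closed cubes of dimension at most $ab$, and (D2) gives $\dim X\le ab$. The stabilizer of $\mathbb Z^n\in X$ lies in $\mathrm{GL}_n(\mathbb Z)$, so it is discrete. The orbit of $\mathbb Z^n$ therefore contains an $ab$-cube. ∎

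### 3.3. Arbitrary groups

A *window* in $G$ is a pair $w=(\Omega,K)$ of subgroups $K\subset\Omega$, with $K$ compact, $\Omega$ open and $G_w=\Omega/K$ elementary. Write $w\le w'$ if $K'\subset K$ and $\Omega\subset\Omega'$.

Every compact set $C\subset G$ lies in a compactly generated open subgroup. So (S) gives, for every such $C$ and every neighbourhood $U$ of $0$,
$$\text{a window with }C\subset\Omega\text{ and }K\subset U.\tag{2}$$

It follows that the windows form a directed set. Given windows $(\Omega_i,K_i)$ for $i=1,2$, let $C_i$ be a compact generating set of $\Omega_i$. Let $U_i\subset\Omega_i$ be the preimage of a neighbourhood of $0$ in $\Omega_i/K_i$ that contains no nontrivial subgroup. Then (2), applied to $C_1\cup C_2$ and $U_1\cap U_2$, gives a window above both.

Put $a(w)=\dim G_w$ and $b(w)=\dim\widehat{G_w}$. The next lemma is a classical description of the dimension of an LCA group; we include a proof for completeness.

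**Lemma 4.** *The functions $a$ and $b$ are nondecreasing, with $\sup a=\dim G$ and $\sup b=\dim\widehat G$.*

*Proof.* Annihilators exchange compact and open subgroups, and $K^\perp/\Omega^\perp\cong\widehat{G_w}$. So $(\Omega,K)\mapsto(K^\perp,\Omega^\perp)$ is an order isomorphism from the windows of $G$ to those of $\widehat G$, and it suffices to treat $a$.

If $w\le w'$, then $G_w$ is a quotient of an open subgroup of the Lie group $G_{w'}$. Hence $a(w)\le a(w')$.

For a compact set $C\subset G$, apply (D3) to the maps $C\to G_w$, over the windows with $C\subset\Omega$. They separate points by (2), so $\dim C\le\sup a$. Since $G$ is the topological disjoint union of the cosets of a $\sigma$-compact open subgroup, (D2) gives $\dim G\le\sup a$.

Conversely, fix $w$ and a locally injective continuous homomorphism $\varphi:\mathbb R^{a(w)}\to G_w\subset G/K$. Its dual $K^\perp\to\mathbb R^{a(w)}$ extends to a homomorphism on $\widehat G$, because $\mathbb R^{a(w)}$ is divisible. The extension is continuous, because $K^\perp$ is open. Dualizing again gives a continuous lift $\mathbb R^{a(w)}\to G$ of $\varphi$, which is also locally injective. So $G$ contains an $a(w)$-cube, and $\dim G\ge a(w)$. ∎

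*Proof of Theorem 2.* Since the windows are directed, Lemma 4 gives
$$N:=\sup_w a(w)b(w)=\dim G\cdot\dim\widehat G,$$
including when a factor is $0$ or $\infty$.

By (1) and Proposition 3, $\mathcal S(G)$ contains an $a(w)b(w)$-cube for every $w$. It therefore contains an $n$-cube for every finite $n\le N$, and $\dim\mathcal S(G)\ge N$.

For the upper bound, let $\pi_w:\Omega\to G_w$ be the quotient map. It is proper, since $K$ is compact. Define
$$\rho_w:\mathcal S(G)\to\mathcal S(G_w),\qquad\rho_w(H)=\pi_w(H\cap\Omega).$$
Thus $\rho_w(H)$ records which cosets of $K$ in $\Omega$ meet $H$. These maps satisfy the hypotheses of (D3):

- They are continuous. The subgroup $\rho_w(H)$ meets $Y$ exactly when $H$ meets $\pi_w^{-1}(Y)$. This set is compact if $Y$ is compact, and open in $G$ if $Y$ is open.
- If $w\le w'$, then $\rho_{w'}(H)$ determines $\rho_w(H)$, since each coset of $K$ in $\Omega$ is a union of cosets of $K'$ in $\Omega'$.
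- They separate points. If $x\in H\setminus H'$, then (2) gives a window with $x\in\Omega$ and $(x+K)\cap H'=\emptyset$.

By (D3) and Proposition 3, $\dim\mathcal S(G)\le\sup_w\dim\mathcal S(G_w)=N$. ∎
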